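# A short proof of the classification of commuting involutions on surfaces with $p_g=0$ and $K^2=7$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Yifan Chen's classification of the pairs $(S,G)$, where $S$ is a minimal surface of general type with $p_g=0$ and $K^2=7$, and $G\cong\mathbb Z_2^2$ is a group of automorphisms of $S$. We write the canonical class in explicit coordinates and observe that the fixed curve of a cohomologically trivial involution is congruent to it modulo $2$. This leaves eight numerical types. Five are excluded by elementary arguments, and the other three are the cases of the theorem. We also give a short proof that Chen's surfaces form a connected component of the moduli space.

## 1. Introduction

Surfaces of general type with $p_g=0$ go back to Campedelli and Godeaux, but examples with $K^2=7$ appeared only with the work of Inoue [I]. Mendes Lopes and Pardini described Inoue's surfaces as $\mathbb Z_2^2$-covers of the four-nodal cubic. They also proved that the bicanonical map of any surface with these invariants has degree at most two [MP1, MP2]. The quotients by a single involution are studied in [LS, CSZ, CCSZ].

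Chen constructed a second family [C1] and proved the following classification [C2, Theorem 1.1].

**Theorem 1.1.** *Let $S$ be a smooth minimal complex surface of general type with $p_g=0$ and $K_S^2=7$, and let $G=\{1,g_1,g_2,g_3\}\cong\mathbb Z_2^2$ be a subgroup of $\mathrm{Aut}(S)$. Write $\pi\colon S\to\Sigma=S/G$ for the quotient map and $R_i$ for the divisorial part of the fixed locus of $g_i$, numbered so that $K_SR_1\ge K_SR_2\ge K_SR_3$. Then $K_S$ is ample, $R_i^2=-1$ for all $i$, and $(K_SR_1,K_SR_2,K_SR_3)$ is one of the following.*

*(a) $(7,5,5)$. Then $S$ is an Inoue surface and $\pi$ is a cover of the four-nodal cubic as in Example 3.1.*

*(b) $(5,5,3)$. Then $\pi$ is a cover of a six-nodal del Pezzo surface of degree one as in Example 3.2.*

*(c) $(5,3,1)$. Then $(R_1R_2,R_1R_3,R_2R_3)=(1,3,1)$, and $\Sigma$ is a rational surface with eight nodes and $K_\Sigma^2=-1$.*

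Case (c) is now known to occur [CS1]. Chen and Shin have recently shown that the fixed curve of every involution of $S$ has square $-1$ [CS2]. Their argument rests on the tables of [LS, CSZ], and we do not use it.

The only earlier proof of Theorem 1.1 that we know is the one in [C2]. It treats the numbers $R_iR_j$ as unknowns and restricts them by the index theorem and by determinants. It relies on the bound for the bicanonical degree, on the classification of rational surfaces with many nodes [DMP], and on Xiao's theorem on genus two pencils.

We need none of these three results, because we determine the classes of the $R_i$ themselves. The pair $(\mathrm{Num}(S),K_S)$ is unique up to isometry, and a congruence modulo $2$ leaves very few classes for a fixed curve. The congruence is a form of Arnold's lemma [A]; see [E] for involutions of four-manifolds. After this, the intersection numbers and linear equivalences we need are read off from vectors in $\mathbb Z^3$.

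Several geometric ideas are taken from [C2]: the divisors $D$ and $M$, the nefness of $M$, the parity arguments with the branch divisors, and the conic bundles and anticanonical curve of Section 4. We prove everything we use about them.

Chen applied the classification to the Gieseker moduli space $\mathcal M^{\mathrm{can}}_{1,7}$ of canonical models with $\chi=1$ and $K^2=7$ [C2, Theorem 1.2].

**Theorem 1.2.** *A surface in case (b) has a smooth Kuranishi space. These surfaces form an irreducible connected component $\mathfrak B$ of $\mathcal M^{\mathrm{can}}_{1,7}$, which is normal, unirational and of dimension $3$.*

Theorem 1.1 is proved in Sections 2 and 4. Section 5 proves Theorem 1.2, with one exact sequence in place of the three chains of logarithmic sheaves in [C2].

**Notation and conventions.** Indices $i$ are taken modulo $3$, and $\equiv$ denotes linear equivalence. A $(-m)$-curve is a smooth rational curve of square $-m$, and a nodal curve is a $(-2)$-curve. A weak del Pezzo surface is a smooth surface with $-K$ nef and big. A conic bundle is a fibration with general fibre $\mathbb P^1$. We use standard facts on surfaces from [BHPV], and on del Pezzo and cubic surfaces from [D, Chapters 8 and 9].

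## 2. Commuting involutions on surfaces with $p_g=0$

### 2.1. The general case

In this subsection $S$ is any minimal surface of general type with $p_g=0$. Thus $q(S)=0$, and $\Lambda:=\mathrm{Num}(S)=H^2(S,\mathbb Z)/\text{torsion}$ is unimodular of signature $(1,9-K_S^2)$. The fixed locus of an involution consists of a smooth curve and finitely many isolated points. Parts (a) and (b) of the next lemma are standard (cf. [DMP, Section 4], [MP2, Section 2]).

**Lemma 2.1.** *Let $g$ be an involution of $S$ with fixed curve $R$ and $k$ isolated fixed points. Then:*

*(a) $k=K_SR+4$ and $R^2=2-\mathrm{tr}(g^*|\Lambda)$;*

*(b) $g$ has trace $K_SR+1$ on $H^0(2K_S)$, and $0\le K_SR\le K_S^2$;*

*(c) $x\cdot g^*x$ and $x\cdot R$ have the same parity for every $x\in\Lambda$.*

*Proof.* The holomorphic Lefschetz formula [AS] reads
$$\sum_j(-1)^j\,\mathrm{tr}\big(g^*|H^j(mK_S)\big)=\tfrac14\big(k+(2m-1)K_SR\big).$$
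For $m=0$ and $m=2$ the higher cohomology vanishes, and we obtain $k$ and the trace in (b). The inequalities hold because $K_S$ is nef and $h^0(2K_S)=K_S^2+1$. The topological Lefschetz formula $k-R(K_S+R)=2+\mathrm{tr}(g^*|\Lambda)$ completes (a).

Both numbers in (c) are additive in $x$ modulo $2$, so we may take for $x$ a general member $H$ of a very ample system. Then $H\neq g(H)$, and $H$ misses the isolated fixed points. At each point of $H\cap R$ the tangent of $H$ is not an eigenline of $g$, since passing through a given point with a given tangent imposes two conditions. So $H$ meets both $R$ and $g(H)$ transversally at these points. The other points of $H\cap g(H)$ are exchanged in pairs by $g$, with equal multiplicities. ∎

Now let $G\cong\mathbb Z_2^2$ act faithfully on $S$. In suitable local coordinates, a stabilizer of order two acts by $(x,-y)$ or by $(-x,-y)$, and a stabilizer equal to $G$ acts by $(\pm x,\pm y)$. Hence $\Sigma$ has only nodes. The curves $B_i=\pi(R_i)$ are smooth and miss the nodes, and $B_1+B_2+B_3$ is reduced with normal crossings. In particular $R_iR_j\ge0$ for $i\ne j$. If $l_i$ nodes come from points with stabilizer $\langle g_i\rangle$, then Lemma 2.1(a) gives
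$$2l_i+R_{i+1}R_{i+2}=K_SR_i+4.\tag{2.1}$$

Let $\eta\colon W\to\Sigma$ be the minimal resolution. Let $N_i$ be the sum of the nodal curves over these $l_i$ nodes, and put $N=N_1+N_2+N_3$. We regard $B_i$ as a curve on $W$. Blowing up the points of $S$ over the nodes gives a smooth $G$-cover $V\to W$ with branch divisors $\Delta_i=B_i+N_i$. By [Ca, Section 2] there are divisors $\mathcal L_i$ with
$$2\mathcal L_i\equiv\Delta_{i+1}+\Delta_{i+2},\tag{2.2}$$
and the $\Delta_i$ determine the cover if $\mathrm{Pic}(W)$ is torsion free.

The *class* of a divisor $A$ on $W$ will mean $[A]:=\frac12\pi^*\eta_*A\in\Lambda\otimes\mathbb Q$. Since $\pi$ has degree four,
$$[A][A']=AA'+\tfrac12\sum_{C\subset N}(AC)(A'C),\tag{2.3}$$
where $C$ runs over the components of $N$. So $[A][A']=AA'$ if one of the two divisors is orthogonal to all these components. We then call that divisor *orthogonal to $N$*. Put $D=2K_W+B_1+B_2+B_3$. The ramification formula gives
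$$[B_i]=R_i,\qquad \kappa:=[K_W]=\tfrac12(K_S-R_1-R_2-R_3),\qquad [D]=K_S.$$
Thus $D$ is nef. If $K_S$ is ample, then $DA>0$ for every irreducible curve $A\not\subset N$.

We shall use the following classical fact several times.

**Lemma 2.2.** *A weak del Pezzo surface of degree one has at most six pairwise disjoint nodal curves.*

*Proof.* Blow up the base point of $|-K|$. This gives a relatively minimal elliptic fibration with Euler number $12$, whose fibres contain the nodal curves, and a section missing these curves. In a reducible fibre, the components missing the section form a diagram $A_n$, $D_n$ or $E_n$. For $A_n$, the fibre has Euler number at least $n+1$, and at most $(n+1)/2$ of these components are pairwise disjoint. For $D_n$ and $E_n$ the two bounds are $n+2$ and $(n+2)/2$. Now sum over the fibres. ∎

### 2.2. The case $K^2=7$

From now on $K_S^2=7$.

**Lemma 2.3.** *One can identify $\Lambda$ with $\mathbb Z^3$ so that*
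$$(a,b,c)\cdot(a',b',c')=ab'+a'b-cc',\qquad K_S=(2,2,1).$$
*The classes of square $-2$ orthogonal to $K_S$ are $\pm r$, where $r=(1,-1,0)$. The only nontrivial isometry fixing $K_S$ is $s(a,b,c)=(b,a,c)$.*

*Proof.* The lattice is odd, unimodular and indefinite, so it has an orthogonal basis $h,e_1,e_2$ with squares $1,-1,-1$ [S, Chapter V]. Write $K_S=\alpha h-\beta e_1-\gamma e_2$. The coefficients are odd by adjunction. Choose the basis so that they are positive and $\alpha$ is minimal.

The reflection in $h-e_1-e_2$ replaces $\alpha$ by $3\alpha-2\beta-2\gamma$, which is positive because $\alpha^2>\beta^2+\gamma^2$. So $\alpha\ge\beta+\gamma$, and by parity $\alpha\ge\beta+\gamma+1$. Then
$$7=\alpha^2-\beta^2-\gamma^2\ge2\beta\gamma+2\beta+2\gamma+1,$$
which forces $(\alpha,\beta,\gamma)=(3,1,1)$. The required basis is $h-e_1,\ h-e_2,\ e_1+e_2-h$.

A class orthogonal to $K_S$ has $c=2(a+b)$. Its square is $-2$ exactly when $7(a+b)^2+(a-b)^2=4$, which gives $\pm r$. So an isometry fixing $K_S$ also fixes $r$, after composing with $s$ if necessary. It then acts by $\pm1$ on the line orthogonal to $K_S$ and $r$. The sign $-1$ would send $(1,0,0)$ to $\frac47K_S+r-(1,0,0)\notin\Lambda$. ∎

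We call $K_S\cdot(a,b,c)=2a+2b-c$ the *degree* of a class. In the next lemma a prime denotes the image under $s$.

**Lemma 2.4.** *Let $g$ be an involution of $S$ with fixed curve $R$. If $g^*=s$, then $R=(1,1,1)$ or $(1,1,-1)$, of degree $3$ or $5$ respectively. If $g^*=1$, then $R^2=-1$ and $R$ is one of the following classes.*

| degree | classes |
|---|---|
| 1 | $e=(0,0,-1)$ |
| 3 | $u=(2,0,1),\quad u'=(0,2,1)$ |
| 5 | $v=(2,0,-1),\quad v'=(0,2,-1),\quad w=(2,2,3)$ |
| 7 | $z=(4,0,1),\quad z'=(0,4,1)$ |

*Proof.* Let $R=(a,b,c)$ have degree $t$. We apply Lemma 2.1, which first gives $0\le t\le7$. If $g^*=s$, then $a=b$ and $c^2=2ab-1$. If $g^*=1$, then $c^2=2ab+1$, and $xR$, $x^2$ and $xK_S$ have the same parity for all $x$. By unimodularity $R-K_S\in2\Lambda$, so $a$ and $b$ are even.

If $ab=0$, then $g^*=1$ and $c=\pm1$. We obtain the classes in the table other than $w$.

Otherwise $ab>0$ and $|c|<|a+b|$. Hence $a,b>0$ and $a+b<t\le7$. As $7$ and $17$ are not squares, only $(1,1,\pm1)$ and $(2,2,\pm3)$ remain, and $(2,2,-3)$ has degree $11$. ∎

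**Proposition 2.5.** *Up to applying $s$ and renumbering curves $R_i$ of equal degree, $(S,G)$ belongs to one of the following rows. The action of $G$ on $\Lambda$ is trivial except in row VIII.*

| row | $R_1,R_2,R_3$ | degrees | $l_1,l_2,l_3$ | $\kappa$ | $K_W^2$ | $DK_W$ |
|---|---|---|---|---|---|---|
| I | $z,w,v'$ | $7,5,5$ | $2,0,2$ | $(-2,-1,-1)$ | $3$ | $-5$ |
| II | $v',w,u$ | $5,5,3$ | $4,2,0$ | $(-1,-1,-1)$ | $1$ | $-3$ |
| III | $w,u,e$ | $5,3,1$ | $4,2,2$ | $(-1,0,-1)$ | $-1$ | $-1$ |
| IV | $z,v,v'$ | $7,5,5$ | $4,0,4$ | $(-2,0,1)$ | $-1$ | $-5$ |
| V | $z,v,w$ | $7,5,5$ | $2,2,4$ | $(-3,0,-1)$ | $-1$ | $-5$ |
| VI | $v,v',u$ | $5,5,3$ | $2,4,2$ | $(-1,0,1)$ | $-1$ | $-3$ |
| VII | $v,w,u$ | $5,5,3$ | $4,4,0$ | $(-2,0,-1)$ | $-1$ | $-3$ |
| VIII | $(1,1,-1),w,(1,1,1)$ | $5,5,3$ | $4,3,0$ | $(-1,-1,-1)$ | $1$ | $-3$ |

*Proof.* Put $t_i=K_SR_i\in\{1,3,5,7\}$. By Lemma 2.1(b), the character with kernel $\langle g_3\rangle$ has multiplicity $(7+t_3-t_1-t_2)/4$ in $H^0(2K_S)$. So $t_1+t_2-t_3\in\{3,7\}$, and the degrees are $(7,t,t)$, $(3,t,t)$, $(5,5,3)$ or $(5,3,1)$.

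Suppose that $G$ acts trivially on $\Lambda$. The three classes are distinct, because $R_i^2<0\le R_iR_j$ for $i\neq j$. There are too few classes for $(7,7,7)$, $(7,1,1)$, $(3,3,3)$ and $(3,1,1)$, and $zu=z'u'=-1$ excludes $(7,3,3)$. For $(5,3,1)$, the equalities $ev=ev'=-1$ leave only row III. For $(7,5,5)$ and $(5,5,3)$, we may take $z$ or $u$ together with two of $v,v',w$. This gives rows I, II and IV–VII.

Otherwise two of the involutions act as $s$. The fixed curve of the third is $G$-invariant, so its class is $e$ or $w$. The list of degrees shows that both $(1,1,1)$ and $(1,1,-1)$ occur. Since $e\cdot(1,1,-1)=-1$, we are in row VIII.

The last four columns come from (2.1) and the formula for $\kappa$. ∎

In every row $DK_W<0$, so the plurigenera of $W$ vanish. Since $q(W)=0$, the surface $W$ is rational. Hence $\rho(W)=10-K_W^2$, and *a divisor orthogonal to $N$ is determined up to linear equivalence by its class*. We use this without further mention. Here are two first consequences.

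**Lemma 2.6.** *(a) In rows II and VIII, $-4K_W\equiv D+B_2$ and $W$ is a weak del Pezzo surface of degree one.*

*(b) In row VII, $B_3\equiv-K_W$ and $B_3$ is an irreducible elliptic curve.*

*Proof.* (a) The equivalence is $K_S+w=(4,4,4)$. Suppose that $K_WA>0$ for an irreducible curve $A$. Then $B_2A<0$, so $A$ is a component of the smooth curve $B_2$. Adjunction gives $4K_WA\le-A^2\le2+K_WA$, which is impossible.

(b) Here $\kappa=-u$. The smooth curve $B_3$ is connected because $H^1(\mathcal O_W(-B_3))=H^1(K_W)=0$. It has genus one by adjunction. ∎

**Proposition 2.7.** *Row VIII does not occur, so $R_i^2=-1$ for all $i$. Moreover $K_S$ is ample.*

*Proof.* In row VIII the divisor $N$ has seven components, contrary to Lemmas 2.6(a) and 2.2. So $G$ acts trivially on $\Lambda$.

Suppose that $S$ contains a nodal curve $Y$. Its class is $\pm r$, and it is $G$-invariant because $Y\cdot g_i(Y)=-2$. Let $A\subset W$ be the strict transform of $\pi(Y)$. Note that $r\cdot(a,b,c)=b-a$.

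If $Y\subset R_i$ for some $i$, then $A\subset B_i$ and $[A]=\pm r$. So $A$ is a nodal curve disjoint from $N$, and $\kappa r=0$. This holds only in row II, where $A$ and $N$ together contradict Lemma 2.2.

Otherwise $[A]=\frac12Y$, and $YR_i\ge0$ for all $i$. Since $\kappa Y=2K_WA$ is even, we are in row II, IV or VII. The first two are impossible because $ru=rv=-2$ and $rv'=2$. In row VII we get $Y=-r$, $K_WA=-1$ and $[A]^2=-\frac12$. By (2.3), $A$ is a $(-1)$-curve meeting $N$ in a single point, transversally.

Contract $A$, and then the component of $N$ that it meets. The resulting surface has $K^2=1$ and seven disjoint nodal curves. The image of $B_3$ is an irreducible anticanonical curve of positive square, so $-K$ is nef. This again contradicts Lemma 2.2. ∎

## 3. Examples

We recall the two constructions named in Theorem 1.1. In both, the $\Delta_i$ are required to be smooth and their sum to have normal crossings. The surface $S$ is obtained from the $G$-cover of $W$ with branch divisors $\Delta_i$ by contracting the $(-1)$-curves over the nodal curves.

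**Example 3.1** (Inoue surfaces; [MP1, Example 4.1]). Let $W$ be the blowup of $\mathbb P^2$ at the six vertices of a complete quadrilateral. Let $L$ be the pullback of a line, and label the exceptional curves $E_i,E_i'$ so that the four sides become the nodal curves
$$Z_i\equiv L-E_i-E'_{i+1}-E'_{i+2},\qquad Z\equiv L-E_1-E_2-E_3.$$
Then $W$ is the minimal resolution of the four-nodal cubic surface, which is unique up to isomorphism. The only $(-1)$-curves disjoint from the sides are the diagonals $\Gamma_i\equiv L-E_i-E_i'$. Each $|-K_W-\Gamma_i|$ is a conic bundle. Choose a member $F_i$ of each, and a second member $F_1'$ of the first, and put
$$\Delta_1=\Gamma_1+F_2+Z_1+Z_3,\qquad\Delta_2=\Gamma_2+F_3,\qquad\Delta_3=\Gamma_3+F_1+F_1'+Z_2+Z.$$

The pencil $|F_2|$ contains $Z_1+2E_2'+Z_3$ and $Z_2+2E_2+Z$. Every permutation of the sides comes from an automorphism of $W$. These automorphisms induce all permutations of the diagonals, and $(Z_1\,Z_2)(Z_3\,Z)$ preserves each diagonal.

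**Example 3.2** (Chen's surfaces; [C1, Sections 2 and 3]). Take $p_0,p_1,p_2,p_3\in\mathbb P^2$ in general position. For $j=1,2,3$, let $p_j'$ be the point infinitely near $p_j$ in the direction of $p_0$. Choose a point $p$ that lies on no line joining two of $p_0,\dots,p_3$, and on none of the three conics through $p_i,p_{i+1},p'_{i+1},p_{i+2},p'_{i+2}$. Let $W$ be the blowup of these eight points, and let $E_0,E_j,E_j',E$ be their total transforms.

The surface $W$ is a weak del Pezzo surface of degree one. Its nodal curves are $C_j\equiv L-E_0-E_j-E_j'$ and $C_j'\equiv E_j-E_j'$. The conic bundle $|F|=|L-E_0|$ has singular fibres $C_j+2E_j'+C_j'$ and $\Gamma+E$, where $\Gamma\equiv L-E_0-E$. There are $(-1)$-curves $B_2\equiv-2K_W-\Gamma$ and $B_3\equiv-2K_W-E$. Choose a smooth fibre $F_b$ and put
$$\Delta_1=F_b+\Gamma+C_1+C_1'+C_2+C_2',\qquad\Delta_2=B_2+C_3+C_3',\qquad\Delta_3=B_3.$$
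The resulting $S$ is minimal with $p_g=0$ and $K_S^2=7$. Here $D\equiv-2K_W+\Gamma$, so the degrees are $(5,5,3)$.

## 4. Classification

Row III gives case (c) of Theorem 1.1, since $(wu,we,ue)=(1,3,1)$. It remains to identify rows I and II with the examples and to exclude rows IV–VII. Both identifications use the following lemma.

**Lemma 4.1.** *(a) Assume that $-K_\Sigma$ is ample. A divisor $A$ orthogonal to $N$ with $A^2=K_WA=-1$ is linearly equivalent to a $(-1)$-curve disjoint from $N$.*

*(b) Let $|F|$ be a conic bundle on $W$ with $FN=0$ and with all $FB_i$ divisible by $4$. If $C+2A+C'$ is a fibre, where $A$ is a $(-1)$-curve and $C,C'\subset N$, then $C$ and $C'$ lie in the same $N_i$.*

*Proof.* (a) By Riemann–Roch we may take $A$ effective. Since $K_WA=-1$, we have $A=A_0+T$ with $A_0$ irreducible and $T$ supported on $N$. Adjunction gives $-1\le A_0^2=(A-T)^2=-1+T^2$. So $T=0$.

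(b) The numbers $AB_i=\frac12FB_i$ are even. By (2.2), the three numbers $AN_i$ have the same parity. Their sum is $2$, so they are even. ∎

### 4.1. Covers of del Pezzo surfaces of degree one

Consider row II. Suppose that $K_WA=0$ for an irreducible curve $A\not\subset N$. Then $B_2A=-DA<0$ by Lemma 2.6(a), so $A$ is a nodal curve contained in $B_2$. It is disjoint from $N$, contrary to Lemma 2.2. Hence $-K_\Sigma$ is ample.

*The branch curves.* By Lemma 4.1(a), $B_2$ and $B_3$ are $(-1)$-curves, and there are $(-1)$-curves
$$\Gamma\equiv D+2K_W,\qquad E\equiv-2K_W-B_3$$
of classes $(0,0,-1)$ and $(0,2,1)$. Since $\Gamma E=1$, the divisor $F=\Gamma+E$ defines a conic bundle, and $FN=0$. Comparing classes gives $B_2\equiv-2K_W-\Gamma$ and $B_1\equiv\Gamma+F$. As $B_1$ is smooth and $B_1\Gamma=-1$, we have $B_1=\Gamma+F_b$ for a smooth fibre $F_b$.

*The singular fibres.* Every fibre has a component outside $N$. Since $\rho(W)=9=2+1+6$, each fibre other than $\Gamma+E$ has exactly one such component $A$. If the fibre is singular, then $A$ is a $(-1)$-curve, and it has multiplicity $2$ because $K_WF=-2$. A nodal curve $C$ in that fibre has multiplicity $AC$, and $FA=0$ gives $\sum_C(AC)^2=2$.

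So the remaining singular fibres are three chains $C_j+2E_j'+C_j'$. We have $(FB_1,FB_2,FB_3)=(0,4,4)$ and $(l_1,l_2,l_3)=(4,2,0)$. By Lemma 4.1(b), after renumbering the chains,
$$N_1=C_1+C_1'+C_2+C_2',\qquad N_2=C_3+C_3'.$$

*The plane model.* Contract $E$, the curves $E_j'$, and then the curves $C_j'$. We reach a Hirzebruch surface $\mathbb F_n$. Exchanging the names of $C_1$ and $C_1'$ changes $n$ by one, so we may assume $n\ge1$. The strict transform $E_0\subset W$ of the negative section is not in $N$. Hence $K_WE_0<0$ and $E_0^2\ge-1$. Thus $n=1$, and $E_0$ misses the contracted curves.

Contracting $E_0$ as well presents $W$ as the blowup of $\mathbb P^2$ at points $p_0,p_j,p_j',p$. The four lines $p_0p_j$ and $p_0p$ are distinct, and $p_j'$ lies on $p_0p_j$. If any other generality condition of Example 3.2 failed, the line or conic in question would give an effective divisor $A$ with $K_WA=0$ and $FA>0$. This is impossible, because an effective divisor with $K_WA=0$ is supported on $N$. Hence $\pi$ is a cover as in Example 3.2.

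### 4.2. Exclusion

Put $M=K_W+D$. The table gives $DM\ge2$, and Riemann–Roch gives $h^0(M)\ge1+\frac12DM\ge2$. An irreducible curve $A$ with $MA<0$ would have $A^2<0$ and $K_WA<-DA\le0$. It would be a $(-1)$-curve with $DA=0$, which the ampleness of $K_S$ forbids. So $M$ is nef. This excludes rows IV and V, where $M^2=-4$.

In rows VI and VII we have $M^2=0$ and $K_WM=-4$. The moving part of $|M|$ is then orthogonal to $M$ and has square zero, so it defines a fibration. By the index theorem, the fibre $F$ is numerically proportional to $M$. Thus $K_WF<0$, and therefore $K_WF=-2$ and $M\equiv2F$. In particular $FN=0$.

In row VI, $[F]=(\frac12,1,1)$. Then $F(\Delta_1+\Delta_2)=3+2$ is odd, contrary to (2.2).

In row VII, $[F]=(0,1,0)$ and $DF=2$. Since $\rho(W)=11>2+8$, some fibre has two components $A_1,A_2$ outside $N$. Necessarily $DA_k=1$ and $[A_1]+[A_2]=[F]$. Also $K_WA_k=(M-D)A_k=-1$, so both are $(-1)$-curves.

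From $FA_1=0$ and $DA_1=1$ we get $[A_1]=(0,b,c)$ with $2b-c=1$. Its square $-c^2$ is negative by Zariski's lemma, so it is $-1$ or $-\frac12$ by (2.3). As $c$ is rational, $c=\pm1$. Thus both curves are disjoint from $N$, and we may assume
$$[A_1]=(0,0,-1),\qquad[A_2]=(0,1,1).$$
For $k=1,2$ the classes now give
$$B_k\equiv B_3+2A_k,\qquad B_kA_k=-1,\qquad B_3B_k=B_3A_k=1.$$
So $A_k$ is a component of $B_k$, and the rest of $B_k$ is disjoint from $B_3$. Therefore $\mathcal O_{B_3}(B_3+A_k)\cong\mathcal O_{B_3}(B_k-A_k)$ is trivial for both values of $k$. The points $A_1\cap B_3$ and $A_2\cap B_3$ are then linearly equivalent on the elliptic curve $B_3$, so they coincide. This point lies on $B_1$, $B_2$ and $B_3$, although their sum has normal crossings. So row VII does not occur.

### 4.3. Inoue surfaces

Consider row I. Here $[B_1+K_W]=(2,-1,0)$ and $B_1(B_1+K_W)=-4$. So the smooth curve $B_1$ has at least two rational components. Let $A$ be one of them. Its class $(a,b,c)$ is integral, being that of its reduced preimage in $S$. The equations $A(B_1+K_W)=-2$ and $A^2=AB_1$ give
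$$a=2b+2,\qquad c(c-1)=4b^2.$$
A product of two consecutive integers is a square only if it is zero. So $[A]$ is $(2,0,1)$ or $(2,0,0)$, of degree $3$ or $4$. The first class cannot occur twice, since its square is negative. The second cannot occur twice, since $DB_1=7$. Hence $B_1=\Gamma_1+F_2$, where $\Gamma_1$ is a $(-1)$-curve of class $(2,0,1)$ and $[F_2]=(2,0,0)$.

Now $-2K_W\equiv D+\Gamma_1$ is positive on every irreducible curve outside $N$, including $\Gamma_1$. So $-K_\Sigma$ is ample of degree three. Thus $\Sigma$ is the four-nodal cubic, and $W$ is the surface of Example 3.1.

By Lemma 4.1(a) there are $(-1)$-curves $\Gamma_3\equiv B_3-2M$ and $\Gamma_2\equiv M-\Gamma_3$, of classes $(0,0,-1)$ and $(0,1,1)$. The curves $\Gamma_1,\Gamma_2,\Gamma_3$ miss $N$, so they are the diagonals. We may assume that they are numbered as in Example 3.1. The classes give
$$B_2\equiv\Gamma_2+(-K_W-\Gamma_3),\qquad B_3\equiv\Gamma_3+2(-K_W-\Gamma_1),\qquad B_2\Gamma_2=B_3\Gamma_3=-1.$$
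Since the $B_i$ are smooth, $B_2=\Gamma_2+F_3$ and $B_3=\Gamma_3+F_1+F_1'$, with smooth members of the corresponding pencils.

Finally, $(F_2B_1,F_2B_2,F_2B_3)=(0,4,4)$ and $(l_1,l_2,l_3)=(2,0,2)$. By Lemma 4.1(b), $N_1$ and $N_3$ are $Z_1+Z_3$ and $Z_2+Z$ in some order. The automorphism $(Z_1\,Z_2)(Z_3\,Z)$ exchanges the two orders. So $\pi$ is a cover as in Example 3.1, and Theorem 1.1 is proved. ∎

## 5. Deformations and the moduli space

Let $S$ be a surface of Example 3.2, with tangent sheaf $\Theta_S$.

**Proposition 5.1.** *We have $h^2(\Theta_S)\le7$ and $h^1(\Theta_S)\le3$.*

*Proof.* Since $h^0(\Theta_S)=0$ and $\chi(\Theta_S)=4$, it suffices to prove the first bound. Blowing up does not change $h^2(\Theta)$. Serre duality and the eigensheaf decomposition for the cover $V\to W$ [Ca, Theorem 2.16] therefore give
$$h^2(\Theta_S)=h^0\big(\Omega^1_W(\log\Delta)(K_W)\big)+\sum_{i=1}^3h^0\big(\Omega^1_W(\log\Delta_i)(K_W+\mathcal L_i)\big),$$
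where $\Delta=\Delta_1+\Delta_2+\Delta_3$.

A section of the first sheaf has zero residue along $B_2$ and $B_3$, because $K_W$ is negative on these curves. On a general fibre $F$ it restricts to a section of $\Omega_W^1(K_W)|_F$, which is an extension of $\mathcal O(-4)$ by $\mathcal O(-2)$. So the first term is zero.

Let $f\colon W\to\mathbb P^1$ be the conic bundle. Put $P=2F-E_1'-E_2'-E_3'$, and let $T_i$ be the part of $\Delta_i$ contained in fibres. Then $df$ defines a section of $\Omega^1_W(\log\Delta_i)(P-T_i)$ with finite zero scheme $\xi_i$. Twisting its Koszul sequence gives
$$0\to\mathcal O_W(U_i)\to\Omega^1_W(\log\Delta_i)(K_W+\mathcal L_i)\to\mathcal I_{\xi_i}(Q_i)\to0,$$
where $U_i=K_W+\mathcal L_i+T_i-P$ and $Q_i=2K_W+\mathcal L_i+\Delta_i-T_i+P$. From (2.2) we compute these divisors up to linear equivalence.

| $i$ | $K_W+\mathcal L_i$ | $U_i$ | $Q_i$ |
|---|---|---|---|
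| 1 | $-K_W-E_3'$ | $-K_W-E+E_1'+E_2'+N_1$ | $P-E_3'$ |
| 2 | $P+E_3'-E$ | $F-E-E_3'$ | $-K_W+E_3'+N$ |
| 3 | $P$ | $0$ | $-K_W+\Gamma+N$ |

A member of $|mF|$ is a sum of $m$ fibres, so $h^0(Q_1)=h^0(U_2)=0$. Clearly $h^0(U_3)=1$.

The divisor $U_1$ is negative on each component of $N_1$, so $N_1$ is fixed in $|U_1|$. The remainder $U_1-N_1$ has degree zero on $E_1'$ and $E_2'$. Hence $h^0(U_1)\le h^0(-K_W-E)+2$. The divisor $-K_W-E$ is orthogonal to $K_W$ but not to $F$, so it is not effective. Thus $h^0(U_1)\le2$.

In the same way, $N$ is fixed in $|Q_2|$ and $|Q_3|$. What remains is the pullback of the anticanonical system of a weak del Pezzo surface of degree two, which is a base point free net. The differential $df$ vanishes at the point $\Gamma\cap E$, which therefore lies in $\xi_2$ and $\xi_3$. This point is not on $N$, so $h^0(\mathcal I_{\xi_i}(Q_i))\le2$ for $i=2,3$. The total is at most $2+2+3=7$. ∎

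**Remark 5.2.** The arXiv version of [C2] derives the bound for $i=3$ from the vanishing of $H^0(\Omega^1_W(K_W+\mathcal L_3))$. That group contains $df$, so it is not zero. The bound still holds, because of the condition imposed by the point $\Gamma\cap E$.

*Proof of Theorem 1.2.* We follow the outline of [C2]. Fix $p_0,\dots,p_3$. The admissible pairs $(p,F_b)$ form a nonempty Zariski open subset $\mathcal U$ of $\mathbb P^2\times\mathbb P^1$ [C1]. By Theorem 1.1, the classifying morphism $\mathcal U\to\mathcal M^{\mathrm{can}}_{1,7}$ has image $\mathfrak B$. Its fibres are finite, because $\mathrm{Aut}(S)$ is finite and $W$ has finitely many negative curves, hence finitely many plane models. So $\mathfrak B$ is irreducible and unirational of dimension $3$.

Since $K_S$ is ample, the germ of the moduli space at $S$ is the quotient of the Kuranishi space by $\mathrm{Aut}(S)$. The Kuranishi space thus has dimension at least $3\ge h^1(\Theta_S)$, so it is smooth of dimension $3$. Hence the moduli space is normal of dimension $3$ along $\mathfrak B$. The classifying morphism, having finite fibres, is therefore open.

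Now take a point in the closure of $\mathfrak B$. It is the fibre over $o$ of a family of canonical models over a smooth pointed curve $(T,o)$. After a finite base change and shrinking, we may assume that the family over $T\setminus\{o\}$ comes from $\mathcal U$, together with its $G$-action. An isomorphism between families of canonical models over $T\setminus\{o\}$ extends over $T$; this is the separatedness of their moduli [K]. So the action extends. It is faithful on the special fibre, as one sees by linearizing at a smooth point of that fibre.

By Theorem 1.1, the minimal model of the special fibre has ample canonical divisor, so the family is smooth. The fixed loci of the $g_i$ are then smooth over $T$, and the numbers $KR_i$ are constant. Thus the special fibre is in case (b), and $\mathfrak B$ is closed. ∎
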